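# Topological Mirror Symmetry for $G_2$-Manifolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Compact seven-manifolds with holonomy $G_2$ are expected to occur in mirror pairs. Shatashvili and Vafa [29] predicted that the two members of a pair have the same value of $b_2+b_3$. Acharya [1] and Gukov, Yau and Zaslow [15] proposed an explanation on the Strominger–Yau–Zaslow pattern: the two manifolds should carry dual fibrations by coassociative four-tori.

For Calabi–Yau threefolds, Gross [11] tested the SYZ proposal topologically. He isolated a class of singular $T^3$-fibrations which is closed under duality, and found a dual pair of them on the quintic and its mirror. In the $G_2$ case there is a large supply of candidate mirror pairs, due to Braun and Del Zotto [5,6]; see also [4]. These are twisted connected sums [20,7]
$$J=(V_+\times S^1)\cup(V_-\times S^1),$$
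where $V_\pm$ are asymptotically cylindrical Calabi–Yau threefolds built from polytopes called tops [3]. The proposed mirror is obtained by dualizing both tops. Braun and Del Zotto argue that SYZ fibrations on $V_\pm$, if they exist and respect the gluing, should combine into a $T^4$-fibration, and they check the predicted relation in cohomology. This leaves two questions. *Can a twisted connected sum and its proposed mirror both be given holonomy $G_2$? If so, are they the total spaces of dual torus fibrations, singular fibres included?*

We answer both questions whenever the two halves are asymptotic to mirror families of K3 surfaces. The terms used here are defined in 1.1, 2.1, 2.2 and 4.1.

**Theorem 0.1.** *Let $(\Delta_+,\nabla_+)$ and $(\Delta_-,\nabla_-)$ be opposite pairs of polarized dual tops. Let $V_\pm$ be the associated threefolds, and $\check V_\pm$ those obtained by exchanging $\Delta_\pm$ and $\nabla_\pm$. There is a twisted connected sum $J$ of $V_+$ and $V_-$, and a twisted connected sum $\check J$ of $\check V_+$ and $\check V_-$, both of holonomy exactly $G_2$, which carry dual semistable $T^4$-fibrations*
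$$f:J\to S^3,\qquad \check f:\check J\to S^3 .$$
*The Leray spectral sequences of these fibrations give $b_2(J)+b_3(J)=b_2(\check J)+b_3(\check J)$.*

Every reflexive three-dimensional polytope gives rise to such data. The two manifolds need not be homeomorphic: in Example 5.1 they have $(b_2,b_3)=(12,107)$ and $(36,83)$. The fibres also lie in the expected calibrated class.

**Theorem 0.2.** *For every $\delta>0$, the $G_2$-metric on $J$ can be chosen so that an open set containing at least the fraction $1-\delta$ of the volume is fibred by coassociative tori homologous to the fibres of $f$. The same holds for $\check J$.*

In §1 we define semistable $T^4$-fibrations and compare the cohomology of a dual pair. In §2 we attach to a pair of tops a three-ball, a graph in it, and a local system. This is a version with boundary of the construction of Haase and Zharkov [16].

In §3 we construct a $T^3$-fibration on each half. For compact toric hypersurfaces such fibrations go back to Ruan [26] and Gross [11,12]. The idea of obtaining them from Kato–Nakayama spaces is due to Gross and Siebert [13]; see also [27]. We give a full proof because we need control of the cylindrical end.

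The main step is §4. The ends must be glued by a map which is at once a hyperkähler rotation and, up to isotopy, an isomorphism of torus fibrations. The dual map must have the same two properties. We show that contraction with the area form of the $T^2$-fibres is such a map. That K3 mirror symmetry is a hyperkähler rotation is an idea of [14], and the period asymptotics we use are close to [30]. The theorems are proved in §5.

These results stop short of the full conjecture in two respects. The maps $f$ and $\check f$ are only continuous, and we do not construct singular coassociative fibres. We also do not treat the other gluings considered in [5].

## §1. Semistable $T^4$-Fibrations.

Put $S^1=\mathbf R/2\pi\mathbf Z$, and write $T(\Lambda)=\Lambda\otimes S^1$ for a lattice or a local system of lattices. We use three local models from [11], Examples 2.6 and 2.10. Each is a $T^3$-fibration over a three-ball $U$.

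*Types $(2,2)$ and $(2,1)$.* Let $C\subset U\times T^2$ be a properly embedded surface. Take the circle bundle on its complement whose Chern class is $\pm1$ on a sphere linking $C$ and zero on the tori $\{b\}\times T^2$. Complete it by adding $C$ as the fixed locus. For type $(2,2)$, $C$ is the product of an arc and a primitive circle. For type $(2,1)$, $C$ is a pair of pants lying over a Y. It consists of three such cylinders, whose circles generate $H_1(T^2,\mathbf Z)$, joined along a graph over the vertex.

*Type $(1,2)$.* Here $T^2$ acts with quotient $U\times S^1$, freely away from $\mathrm Y\times\{pt\}$. There is a fixed point over the vertex. The Chern classes around the legs are three vectors which have sum zero and generate $\mathbf Z^2$, and the stabilizers over the legs are the circles they span.

By [11], Propositions 2.5 and 2.9, these spaces are determined by the data just listed. The model of type $(2,2)$ is the product of a circle, an interval, and a *nodal* $T^2$-fibration over a disc.

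**Definition 1.1.** Let $k=3$ or $4$. A continuous map $f:X\to B$ from a compact $(k+3)$-manifold to a compact three-manifold is a *semistable $T^k$-fibration* if there are a trivalent graph $\Gamma\subset B$ and a rank $k$ local system of lattices $\Lambda$ on $B_0=B-\Gamma$ such that:

1. over $B_0$, $f$ is isomorphic to $T(\Lambda)\to B_0$;
2. near each point of $\Gamma$, $f$ is isomorphic to the product of $T^{k-3}$ and one of the three models.

The graph may end on $\partial B$, where we require half of the model of type $(2,2)$. Two such fibrations are *dual* if they have the same $(B,\Gamma)$ and dual local systems.

**Theorem 1.2.** *Let $f:J\to S^3$ and $\check f:\check J\to S^3$ be dual semistable $T^4$-fibrations. Suppose that $\bigwedge^q\Lambda^*$ has no non-zero global section for $q=1,2,3$. Then $\pi_1(J)$ and $\pi_1(\check J)$ are finite. If in addition the fibres of both maps are non-zero in rational homology, then*
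$$b_3(J)=1+h+b_2(\check J),\qquad b_3(\check J)=1+h+b_2(J),$$
*where $h=\dim H^1(S^3,R^2f_*\mathbf Q)$.*

Proof. The group $\pi_1(B_0)$ is generated by meridians, whose monodromy is unipotent. Hence $\bigwedge^4\Lambda$ is trivial and both manifolds are orientable. Let $i:B_0\to S^3$ be the inclusion. By [11], Theorem 1.3, and the Künneth formula,
$$\mathcal R^q:=R^qf_*\mathbf Q=i_*\textstyle\bigwedge^q\Lambda^*_{\mathbf Q},\qquad R^q\check f_*\mathbf Q\cong\mathcal R^{4-q}.$$
In particular the hypotheses are symmetric in $f$ and $\check f$, and $b_1(J)=0$.

Since $f^{-1}(\Gamma)$ has codimension two, $\pi_1(f^{-1}(B_0))$ surjects onto $\pi_1(J)$. The image of the fundamental group of a fibre is therefore normal, and the quotient is generated by lifts of meridians. These lifts die in the quotient, because a smooth fibre generates the fundamental group of the model of type $(2,2)$. Thus $\pi_1(J)$ is abelian, and so finite.

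As $\Gamma$ has dimension one, $H^3(S^3,\mathcal R^q)=H^3_c(B_0,\mathcal R^q)$. This is dual to $H^0(B_0,\mathcal R^{4-q})$. So in the Leray spectral sequence the rows $q=1,2,3$ are concentrated in the columns $p=1,2$. The rows $q=0,4$ are concentrated in the columns $p=0,3$. The only possible differentials are $E_2^{1,1}\to E_2^{3,0}$ and $E_2^{0,4}\to E_2^{2,3}$. The first vanishes because the Poincaré dual of a fibre is non-zero. The second vanishes because some cohomology class is non-zero on a fibre. Hence
$$b_3(J)=1+h^1(\mathcal R^2)+h^2(\mathcal R^1),\qquad b_2(\check J)=b_5(\check J)=h^2(\mathcal R^1).$$
This proves the first formula, and the second follows by symmetry. $\bullet$

## §2. Tops and Their Bases.

Let $M_0$ and $N_0$ be dual lattices of rank three. Put $M=M_0\oplus\mathbf Z$ and $N=N_0\oplus\mathbf Z$, with pairing
$$\langle(u,k),(v,l)\rangle=\langle u,v\rangle-kl .$$
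We call the last coordinate the height. Polar duality is defined by $\langle m,n\rangle\ge-1$.

**Definition 2.1.** Lattice polytopes $\Delta\subset M_{\mathbf R}$ and $\nabla\subset N_{\mathbf R}$, lying in non-negative height, are a *pair of dual tops* if their unions with their reflections in height zero are dual reflexive polytopes.

These are the projecting tops of [3]. Their faces $\Delta_0$, $\nabla_0$ at height zero are dual reflexive three-dimensional polytopes. Write $\partial_+\Delta$ and $\partial_+\nabla$ for the unions of the remaining facets. For any reflexive $\Delta_0$, the prism $\Delta_0\times[0,1]$ and the pyramid over $\nabla_0$ with apex $(0,1)$ are dual tops.

**Definition 2.2.** A *polarization* of $\nabla$ is an integer-valued function on $\partial_+\nabla\cap N$ which extends to a strictly convex piecewise linear function on the fan over a triangulation of $\partial_+\nabla$. The triangulation must refine the faces and have all these lattice points as vertices.

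Fix polarizations $\lambda$ of $\Delta$ and $\kappa$ of $\nabla$, with triangulations $\mathcal S$ and $\mathcal T$. Complete the fan over $\mathcal T$ by joining its cones at height zero to $n_\infty=(0,-1)$. This defines a projective toric fourfold $Y$. A lattice triangle with no other lattice points is unimodular, so $Y$ is smooth away from its torus fixed points. The character $y=z^{(0,-1)}$ maps $Y$ to $\mathbf P^1$. The fibre $D_\infty$ over $\infty$ is a smooth toric threefold.

Let $D=\sum D_n$, summed over the vertices of $\mathcal T$. It is a base point free Cartier divisor with polytope $\Delta$, and $D+D_\infty=-K_Y$. For $R\gg0$ put
$$g=\sum_{m\in\partial_+\Delta\cap M}a_mz^m,\qquad a_m=R^{-\lambda(m)},$$
and let $Z_t\in|D|$ be the hypersurface $1=tg$.

For $0<t\le1$, the negative logarithms of the absolute values of the coefficients lie in the secondary cone of the star triangulation of $\Delta$ over $\mathcal S$. Their distance from its boundary tends to infinity with $R$, uniformly in $t$. By [10], Chapters 6 and 10, the principal $A$-determinant is then non-zero. Thus $Z_t$ meets every torus orbit transversally. This remains true if the $a_m$ are multiplied by arbitrary phases.

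It follows that $Z=Z_1$ is smooth and $S=Z\cap D_\infty$ is a K3 surface, as in [2]. The surface $S$ is an anticanonical divisor and a fibre of $y$. Put $V=Z-S$, and let $\bar V$ be the real oriented blow-up of $Z$ along $S$. Its boundary is $S\times S^1$, with circle coordinate $\arg y$. Since $D$ is nef and big, $H^1(Z,\mathcal O_Z)=H^2(Y,\mathcal O(-D))=0$. Since $[S]\ne0$, we obtain
$$H^1(V,\mathbf Q)=0.\tag{2.1}$$

The non-negative part $Y_{\ge0}$ is homeomorphic to a polytope. It has a face $P_\tau$ for each $\tau\in\mathcal T$, and a further facet $P_\infty$. Let
$$B=\bigcup_nP_n .$$
This is a closed three-ball with boundary $B\cap P_\infty$. We use $x=-\log_R|z|$ to identify the open face $P_\tau^\circ$ with $N_{\mathbf R}/\mathbf R\tau$. The words *one-skeleton* and *two-skeleton* will always refer to the faces of this polytope.

The functions
$$\rho_m=|z^m|\Big/\sum_{m'\in\Delta\cap M}|z^{m'}|$$
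are continuous on $Y_{\ge0}$. The zero set of $\rho_0$ is $B$. On $P_n$ we have $\rho_m=0$ unless $\langle m,n\rangle=-1$.

For $p\in B$, let $\tau(p)$ be the simplex with vertices those $n$ for which $p\in P_n$. Let $\sigma(p)$ be the simplex of $\mathcal S$ with vertices those $m$ for which $a_m\rho_m(p)$ is largest. In the coordinate $x$ this does not depend on $R$. Partition $B$ according to $\sigma(p)$, $\tau(p)$, and whether or not $p\in\partial B$.

**Lemma 2.3.** *This partition is a regular cell decomposition. There is an interior cell of dimension $3-\dim\sigma-\dim\tau$ for each pair with $\langle\sigma,\tau\rangle=-1$. There is a boundary cell of dimension one less for each such pair at height zero. The closure of a cell is obtained by enlarging $\sigma$, enlarging $\tau$, or passing to the boundary.*

Proof. On an open face of $Y_{\ge0}$ the surviving monomials are the lattice points of a face of $\Delta$. The partition there is dual to the triangulation of that face induced by $\lambda$. This gives the list of pieces and shows that each is a relatively open convex polyhedron.

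Consider a point with labels $(\sigma',\tau')$, where we add $n_\infty$ to $\tau'$ for a boundary point. Near it, only monomials of $\sigma'$ can be largest. Their ratios are independent characters of the corresponding orbit. So $Y_{\ge0}$ is locally
$$\mathbf R_{\ge0}^{\tau'}\times(\mathbf R^{\sigma'}/\mathbf R)\times\mathbf R^j .$$
The closure of the piece $(\sigma,\tau)$ is defined by two conditions: the coordinates indexed by $\tau$ vanish, and those indexed by $\sigma$ are maximal. This is a product of orthants and a vector space. The closure relations follow.

It also follows that each closure is a compact manifold with boundary whose interior is homeomorphic to $\mathbf R^d$, with $d\le3$. By the Schoenflies theorem it is a closed ball. $\bullet$

Let $\Gamma$ be the union of the cells with $\dim\sigma\ge1$ and $\dim\tau\ge1$. It is a trivalent graph ending on $\partial B$. Its interior vertices have $(\dim\sigma,\dim\tau)=(2,1)$ or $(1,2)$.

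The complement of $\Gamma$ is covered by the open sets
$$U^m=\{p:\sigma(p)=\{m\}\},\qquad U_n=\{p:\tau(p)=\{n\}\}.$$
Define $\Lambda$ to be $m^\perp\subset N$ on $U^m$ and $N/\mathbf Zn$ on $U_n$. On a non-empty overlap $\langle m,n\rangle=-1$, and we glue by the isomorphism $m^\perp\to N/\mathbf Zn$. On the boundary,
$$\Lambda=\Lambda_0\oplus\mathbf Z,$$
where $\Lambda_0$ is defined in the same way from $N_0$.

**Proposition 2.4.** *Exchanging $(\Delta,\lambda)$ and $(\nabla,\kappa)$ replaces $(B,\Gamma,\Lambda)$ by $(B,\Gamma,\Lambda^*)$.*

Proof. The poset of Lemma 2.3 is symmetric in $\sigma$ and $\tau$, so both balls can be identified with its order complex. The transpose of $m^\perp\to N/\mathbf Zn$ is $n^\perp\to M/\mathbf Zm$. $\bullet$

## §3. Fibrations on the Two Halves.

**Theorem 3.1.** *For $R\gg0$ there is a semistable $T^3$-fibration $\bar V\to B$ with graph $\Gamma$ and local system $\Lambda$. On the boundary $S\times S^1$ it factors through a $T^2$-fibration $S\to\partial B$ with nodal singular fibres and local system $\Lambda_0$.*

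Proof. Fix a thin regular neighbourhood $\mathcal N$ of $\Gamma$. Take $R$ so large that, at each point of the two-skeleton of $B$ outside the interior of $\mathcal N$, one term $a_m\rho_m$ exceeds the sum of all the others.

*Step 1. A model for $\bar V$.* On $Y_{\ge0}\times T(N)$ define
$$F(p,\theta)=\sum a_m\rho_m(p)e^{i\langle m,\theta\rangle}.$$
It satisfies
$$F(p,\theta+sn)=e^{-is}F(p,\theta)\qquad\text{for }p\in P_n .\tag{3.1}$$
Let $T_\tau\subset T(N)$ be the subtorus spanned by $\tau$. For $0\le t\le1$ put
$$W_t=\{(p,\theta):F(p,\theta)\in\mathbf R_{\ge0},\ \rho_0(p)=tF(p,\theta)\}/\sim,$$
where $\sim$ collapses the $T_{\tau(p)}$-orbits on which $F=0$. For $t>0$ this is the real oriented blow-up of $Z_t$ along $Z_t\cap D_\infty$. We claim that the $W_t$ form a topological fibre bundle over $[0,1]$.

We use the theorem of Nakayama and Ogus ([23], Theorem 5.1). It says that a proper, separated, exact, relatively smooth morphism of log analytic spaces induces a topological fibre bundle of Kato–Nakayama spaces. Relative smoothness means that the log structure is locally a sheaf of faces, with free quotient monoids, in a fine log structure smooth over the base.

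Give the total space of the family $Z_t$ the log structure of the divisor $\{t=0\}\cup D_\infty$. Near a point of $Z_0=D$ where $g\ne0$, the total space is isomorphic to $Y$ and $t$ is a monomial times a unit. Near a zero of $g$ lying on one component of $D$, the family is smooth. Near a zero of $g$ lying on $k=2$ or $3$ components, it has the equation
$$x_1\cdots x_k=tw,$$
with $1/y$ as a further coordinate along $D_\infty$. This last space is toric, and the quotient of its monoid by the face generated by $t$ is $\mathbf N^k$. So the family is relatively smooth. It is exact because the base monoid is $\mathbf N$.

The Kato–Nakayama space over the ray $\arg t=0$ is $\bigcup W_t$. Where $g\ne0$ this holds because the log structure is the toric one. Where $g=0$ the stalks of the log structure are generated by units, $t$ and $1/y$. There both spaces map bijectively to the real blow-up of the family along $D_\infty$. Both are proper over that blow-up, so their topologies agree. This proves the claim near $t=0$, and Ehresmann's theorem gives it elsewhere. The same argument applies with the phases of the $a_m$ as additional parameters.

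Thus $\bar V\cong W_0$. Over $P_\infty$ the function $F$ is independent of $\arg y$. So the family of boundaries is the product of $S^1$ with the analogous family for $S$. Any two trivializations over an interval differ by an isotopy. We may therefore assume that the homeomorphism respects this product on the boundary.

*Step 2. The smooth fibres.* Let $\pi:W_0\to B$ be the projection. By (3.1), over $P_n$ each $T_n$-orbit on which $F\neq0$ meets $\{F>0\}$ exactly once. Hence $\pi^{-1}(P_n)$ is the quotient of $P_n\times T(N/\mathbf Zn)$ which collapses the $T_{\tau(p)}$-orbits where $F=0$. In particular
$$\pi^{-1}(U_n)=U_n\times T(N/\mathbf Zn).$$

Suppose that $p\in P_n$ and that $F(p,\cdot)$ has no zero. Near $p$, the derivative of $\arg F$ in the direction $n$ is non-zero. So $\{F>0\}$ is a graph over $T(N/\mathbf Zn)$, and $\pi$ is locally trivial near $p$.

Outside $\mathcal N$, shrink the non-dominant terms of $F$ to zero near the two-skeleton. This gives a homotopy of torus bundles preserving the section $\theta=0$. At the end, the fibre near the two-skeleton is $T(m^\perp)$, where $m$ is the dominant exponent. Thus $\pi$ is isomorphic to $T(\Lambda)$ over $B-\mathcal N$, compatibly with the product structure on the boundary.

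We now alter $\pi$ over $\mathcal N$ only.

*Step 3. Points of $\Gamma$ on the one-skeleton.* Consider a vertex with $\sigma=\{m,m'\}$ and $\tau$ a triangle. Put $w=(a_{m'}/a_m)z^{m'-m}$. In suitable toric coordinates $x_1,x_2,x_3,w$, the family is
$$x_1x_2x_3=ta_mG(x,w).$$
As $R\to\infty$, $G(0,w)$ tends to $1+w$ on any fixed annulus. On a neighbourhood of $\{x=0,\ 1/2\le|w|\le2\}$ we can therefore write
$$G=(1+w-\psi(x))\,u(x,w),$$
with $\psi$ and $u-1$ small and holomorphic.

Cut off the substitution $x_1\mapsto x_1/u$, $w\mapsto w-\psi(x)$ inside this neighbourhood. After rescaling $x$, the result is $C^1$-close to the identity. It is thus a diffeomorphism of $Y$ preserving the toric divisors, and it lifts to $Y_{\ge0}\times T(N)$. Replace $W_0$ and $F$ by their transforms. Property (3.1) and the local triviality in Step 2 are unaffected.

Near the vertex, $F$ is now a positive multiple of
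$$e^{-i(\theta_1+\theta_2+\theta_3)}(1+w),\qquad\theta_j=\arg x_j .$$
The torus $\theta_1+\theta_2+\theta_3=0$ acts on $W_0$ there, with quotient map $(\pi,\arg w)$. It acts freely except where $w=-1$ and at least two of the $x_j$ vanish. The stabilizers are spanned by $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. Around each leg the Chern class is primitive, as $\arg(1+w)$ has winding number one. This is the model of type $(1,2)$.

At an endpoint of $\Gamma$ we do the same, with $x_3=1/y$ omitted from the product $x_1x_2x_3$. We obtain half of the model of type $(2,2)$. The product structure on the boundary is preserved.

*Step 4. The two-dimensional faces.* Let $\tau=\{n,n'\}$, and let $Q$ be the interior of $P_n\cup P_{n'}$ in $B-\partial B$. The circle spanned by $n-n'$ acts on $\pi^{-1}(Q)$, with quotient $Q\times T^2$, where $T^2=T(N)/T_\tau$. The fixed locus is the surface
$$C=\{F=0\}\subset P_\tau^\circ\times T^2 .$$
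The circle bundle is trivialized on the two sides of $P_\tau^\circ$, with transition function the phase of $F$. So its Chern class is $\pm1$ on a sphere linking $C$.

For large $R$, the surface $C$ has the usual decomposition [22]. It has a pair of pants over a small disc about each trivalent vertex of $\Gamma\cap P^\circ_\tau$. The remaining pieces are small graphs over the cylinders $a_mz^m+a_{m'}z^{m'}=0$, which lie over the edges of $\Gamma$. By Step 3 they equal these cylinders near $\partial P_\tau$. Straighten them by a compactly supported isotopy.

It remains to move each pair of pants $C_v\subset U\times T^2$, where $U\subset\mathcal N$ is a small three-ball. Let $C'_v$ be a pair of pants as in the model of type $(2,1)$, with its legs translated so that $\partial C'_v=\partial C_v$. Identify the two surfaces relative to their boundaries. The obstruction to a homotopy between their inclusions lies in $H^1(C_v,\partial C_v;\mathbf Z^2)$. This group is a quotient of $H^0(\partial C_v;\mathbf Z^2)$. We can therefore remove the obstruction by translating the circles of $C_v'$ around loops in $T^2$ as we move along the legs.

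Now apply Hudson's unknotting theorem ([18], Chapter X). Two proper embeddings of a compact connected surface in a five-manifold, homotopic relative to the boundary and surjective on $\pi_1$, are ambient isotopic relative to the boundary. Here surjectivity holds because the boundary circles generate $H_1(T^2,\mathbf Z)$.

We obtain a compactly supported homeomorphism $\Psi$ of $Q\times T^2$, supported over $\mathcal N$, which takes $C$ to a surface of the model form over $\Gamma$. Over $Q$, replace $\pi$ by the composition
$$\pi^{-1}(Q)\to Q\times T^2\xrightarrow{\ \Psi\ }Q\times T^2\to Q .$$
The Chern class vanishes on $\{b\}\times T^2$ for $b$ outside $\mathcal N$, and hence for all $b\notin\Gamma$. So the new map has the models of types $(2,2)$ and $(2,1)$ along $\Gamma\cap Q$.

After treating every $\tau$, we have a torus bundle over $B-\Gamma$ which agrees with the original $\pi$ outside $\mathcal N$. The inclusion $B-\mathcal N\subset B-\Gamma$ is a homotopy equivalence, so this bundle is isomorphic to $T(\Lambda)$. $\bullet$

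## §4. Matching the Ends.

**Definition 4.1.** Two pairs of polarized dual tops $(\Delta_\pm,\lambda_\pm;\nabla_\pm,\kappa_\pm)$ are *opposite* if, at height zero, $(\Delta_+,\lambda_+)$ agrees with $(\nabla_-,\kappa_-)$ and $(\nabla_+,\kappa_+)$ agrees with $(\Delta_-,\lambda_-)$.

The roles of $M_0$ and $N_0$ are exchanged for the second pair. We write $\Delta_0,\nabla_0$ for the faces at height zero of the first pair.

Whenever the polytopes match, suitable polarizations exist. On the lattice points of $\partial\Delta_0$, start from a generic rational perturbation of a positive definite quadratic form. For either top over $\Delta_0$, order its other non-zero lattice points by a generic linear function close to the height, and give them rapidly increasing values. Each point lies outside the convex hull of its predecessors. So every facet acquires a triangulation using all its lattice points. Add a common large constant to obtain strict convexity between facets, and clear denominators. Do the same over $\nabla_0$.

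For opposite pairs, Lemma 2.3 identifies $\partial B_+$ with $\partial B_-$. As in Proposition 2.4, the local system of $S_-$ becomes the dual of the local system $\Lambda_0$ of $S_+$. The monodromy is generated by unipotent elements, so $\bigwedge^2\Lambda_0^*$ has a global generator $\eta$. Choose either one, and put
$$j:\Lambda_0\to\Lambda_0^*,\qquad j(\xi)=\eta(\xi,\cdot).$$
Orient the fibres of $S_+$ by $\eta$, and those of $S_-$ so that $j$ preserves orientation. Let $j_-:\Lambda_0^*\to\Lambda_0$ be contraction with the resulting area form. Then
$$j^{\mathsf T}=-j,\qquad j^{\mathsf T}j_-=1 .\tag{4.1}$$

**Lemma 4.2.** *The isomorphism $T(j)$ over $\partial B_+-\mathcal N$ extends to a fibre-preserving homeomorphism $r:S_+\to S_-$.*

Proof. Let $E_\pm$ be the nodal fibrations over one of the omitted discs. The isomorphisms between their monodromy representations form a torsor under the group generated by $-1$ and the monodromy. Both generators are induced by automorphisms of the nodal model. Hence there is an isomorphism $E_+\to E_-$ inducing $j$.

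Over the boundary circle, this isomorphism differs from $T(j)$, up to fibrewise isotopy, by translation by a section. The class of that section lies in
$$H^1(S^1,\Lambda_0)\cong\Lambda_0/(\text{vanishing cycle})=\pi_1(E_+).$$
On each side the zero section over the circle bounds a disc in the locus $\theta=0$. So this class vanishes, and the two maps can be joined in a collar. $\bullet$

A homeomorphism of K3 surfaces preserves orientation, so $r^*$ is an isometry of $H^2$. We next compute its effect on periods and Kähler classes. We drop the subscript $+$; all statements apply equally to $S_-$.

Let $e\in H^2(S,\mathbf Z)$ be the class of a fibre. Let $H$ be the lattice spanned by $e$ and the class of the sphere $\theta=0$. It is a hyperbolic plane. We have $r^*H_-=H$, since $r$ matches the two spheres outside the nodal neighbourhoods, whose second homology is generated by the fibre.

By [11], Theorem 1.3, the Leray spectral sequence gives an injection
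$$H_{\mathbf R}^\perp\cong e^\perp/e\hookrightarrow H^1(\partial B-\Gamma,\Lambda_0^*\otimes\mathbf R).$$
We identify a class of $H^\perp_{\mathbf R}$ with its image. On these classes $r^*$ acts by $j^{\mathsf T}$.

Let $\mu$ and $\nu$ be integer-valued functions on the lattice points of $\partial\Delta_0$ and $\partial\nabla_0$. Choose $o_m\in N_0$ and $o_n\in M_0$ with
$$\langle m,o_m\rangle=-\mu(m),\qquad\langle o_n,n\rangle=-\nu(n).$$
Define Čech classes $\beta_\mu\in H^1(\Lambda_0)$ and $\alpha_\nu\in H^1(\Lambda_0^*)$ by
$$\beta_\mu(U^m,U_n)=o_m\bmod n,\qquad\alpha_\nu(U_n,U^m)=o_n\bmod m .$$
Other choices change these cocycles by coboundaries. The definitions are symmetric, so
$$\alpha^-_\mu=\beta_\mu,\qquad\beta^-_\nu=\alpha_\nu .\tag{4.2}$$

Let $D_\nu$ be the restriction of $\sum\nu(n)D_n$ to $S$. Let $\varpi$ be the class of the holomorphic two-form with $\varpi\cdot e=1$. We now let $R$ increase, transporting the fibration and $r$ along the resulting smooth family.

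**Lemma 4.3.** *There are signs $c,c'$, depending only on conventions and not on the polytopes or on $\eta$, such that:*

1. *$D_\nu\in H^\perp$ and $D_\nu=c'\alpha_\nu$;*
2. *$\operatorname{Re}\varpi\in H_{\mathbf R}$ and $\operatorname{Im}\varpi\in H^\perp_{\mathbf R}$;*
3. *$\operatorname{Im}\varpi=c\,\frac{\log R}{2\pi}\,j\beta_\lambda+O(1)$ as $R\to\infty$;*
4. *$\operatorname{Im}\varpi$ lies in the real span of the classes $r^*D^-_\mu$.*

Proof. (1) Let $L$ be the span of the irreducible components of the curves $D_n\cap S$. The sphere $\theta=0$, and a fibre near the skeleton and outside $\mathcal N$, lie in $\{F>0\}$. For small $t>0$ they therefore lie in the dense torus. Hence $L\perp H$.

Pull $\mathcal O(D_\nu)$ back to $W_0$. Near the skeleton and outside $\mathcal N$, its circle bundle is trivialized by the phase of the meromorphic section $1$. Over $U_n$ it is trivialized by the phase of $z^{o_n}$. The transition function is $e^{i\langle o_n,\theta\rangle}$, and this gives (1).

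(3) Rotate each $a_m$ by $e^{2\pi is\mu(m)}$, for $0\le s\le1$, and let $\gamma_\mu$ be the resulting monodromy. By Step 1 of Theorem 3.1 we may compute it at $t=0$.

After the homotopy of Step 2, the fibres near the skeleton are the cosets $T(m^\perp)+2\pi s\,o_m$. The fibres over $U_n$ do not move. So outside $\mathcal N$ the monodromy is translation by a section whose class is $\beta_\mu$, up to a conventional sign. Such a translation fixes $e$ and acts trivially on $e^\perp/e$. To a class restricting to $\eta$ on the fibres it adds $j\beta_\mu$, again up to a conventional sign. Since $\gamma_\mu$ is an isometry, it follows that
$$(\log\gamma_\mu)(\xi)=(\xi\cdot e)v_\mu-(\xi\cdot v_\mu)e,\qquad v_\mu=\pm j\beta_\mu\in H^\perp .\tag{4.3}$$
By (1), (4.1) and (4.2), $v_\mu=\pm r^*D^-_\mu$. In particular $v_\lambda^2>0$, since $D^-_\lambda$ is ample.

Apply the nilpotent orbit theorem [28] to the family $a_m=q^{\lambda(m)}$ over a punctured disc. As $(\log\gamma_\lambda)^2\ne0$, the limiting period pairs non-trivially with $e$. So the normalization $\varpi\cdot e=1$ is possible for small $q$, and
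$$\varpi=\pm\frac{\log q}{2\pi i}\,v_\lambda+O(1)\pmod e .$$
Putting $q=1/R$ gives (3) modulo $e$. It will hold as stated once (2) is proved.

(2) The coefficients $a_m$ are real. Complex conjugation acts on $W_0$ by $\theta\mapsto-\theta$. It therefore acts as $+1$ on $H$ and as $-1$ on $H^\perp$. It takes $\varpi$ to $\bar\varpi$, which proves (2).

(4) Each $\gamma_\mu$ preserves $L$. Also $e\notin L_{\mathbf Q}$, because $\varpi\cdot e\ne0$. So (4.3) shows that $v_\mu\perp L$. Thus $(H\oplus L)^\perp_{\mathbf R}$ contains both $\operatorname{Im}\varpi$ and all the $r^*D^-_\mu$. It suffices to compare dimensions; this count appears in [25].

The part of $S$ in the dense torus has first Betti number three, by the Lefschetz theorem of [8]. So the only relations among the components of the toric boundary are the three given by characters. The same holds for $S_-$.

Let $v$ and $v^*$ be the numbers of vertices of $\Delta_0$ and $\nabla_0$. Let $E$ run over the edges of $\Delta_0$, with dual edge $E^*$, and let $|\cdot|$ denote lattice length. The curve $D_n\cap S$ is irreducible if $n$ is a vertex. It has $|E|$ components if $n$ is interior to $E^*$, and is empty otherwise. Therefore
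$$\operatorname{rank}L=v^*+\sum_E(|E^*|-1)|E|-3,\qquad\operatorname{rank}\langle D^-_\mu\rangle=v+\sum_E(|E|-1)-3 .$$
The sum $\sum|E||E^*|$ counts the nodal fibres of $S$, so it equals $24$. By Euler's formula the two ranks add up to $2-6+24=20=\operatorname{rank}H^\perp$. This proves (4). $\bullet$

**Proposition 4.4.** *There are arbitrarily large $R_\pm$, classes $\omega_\pm$ on $S_\pm$ which are restrictions of Kähler classes on $Z_\pm$, and classes $\Omega_\pm$ of holomorphic two-forms, such that $\omega_\pm^2=(\operatorname{Re}\Omega_\pm)^2$ and*
$$r^*\omega_-=\operatorname{Re}\Omega_+,\qquad r^*\operatorname{Re}\Omega_-=\omega_+,\qquad r^*\operatorname{Im}\Omega_-=-\operatorname{Im}\Omega_+ .\tag{4.4}$$

Proof. Put $\epsilon=cc'$, and define $\omega_\pm$ by
$$r^*\omega_-=-\epsilon\operatorname{Im}\varpi_+,\qquad\omega_+=\epsilon\,r^*\operatorname{Im}\varpi_- .$$
By Lemma 4.3 (4), both are restrictions of real toric divisor classes. By (4.1), (4.2) and Lemma 4.3 (1) and (3),
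$$r^*\omega_-=-c'\,\tfrac{\log R_+}{2\pi}\,j\beta_{\lambda_+}+O(1)=\tfrac{\log R_+}{2\pi}\,r^*D^-_{\kappa_-}+O(1),$$
$$\omega_+=c'\,\tfrac{\log R_-}{2\pi}\,j^{\mathsf T}j_-\beta^-_{\lambda_-}+O(1)=\tfrac{\log R_-}{2\pi}\,D_{\kappa_+}+O(1).$$
The divisor $\sum\kappa_\pm(n)D_n+AD_\infty$ is ample on $Y_\pm$ for $A\gg0$. Ampleness is an open condition. So for large $R_\pm$ the classes $\omega_\pm$ are restrictions of Kähler classes.

By Lemma 4.3 (2), the classes $\operatorname{Re}\varpi_+$ and $r^*\operatorname{Re}\varpi_-$ lie in $H_{\mathbf R}$ and take the value $1$ on the fibre. Such a class is determined by its square. The squares
$$(\operatorname{Re}\varpi_\pm)^2=(\operatorname{Im}\varpi_\pm)^2$$
are continuous in $R_\pm$ and tend to infinity. Choose $R_\pm$ to make them equal. Then $r^*\operatorname{Re}\varpi_-=\operatorname{Re}\varpi_+$, and
$$\Omega_+=i\epsilon\varpi_+,\qquad\Omega_-=-i\epsilon\varpi_-$$
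have all the required properties. $\bullet$

## §5. The Mirror Pairs.

We recall the twisted connected sum theorem ([20], [17], and [7], §§3 and 4). Given classes as in Proposition 4.4, each $V_\pm$ has an asymptotically cylindrical Calabi–Yau metric whose limiting K3 surface has classes $(\omega_\pm,\Omega_\pm)$. By the Torelli theorem there is a hyperkähler rotation $r':S_+\to S_-$ with $r'^*=r^*$. Form
$$J=(\bar V_+\times S^1)\cup(\bar V_-\times S^1)$$
using $r'$ on the K3 surfaces and exchanging the two circles.

For each large neck length $2\ell$, cutting off the asymptotic terms gives a closed $G_2$-structure on $J$. It can be made torsion-free by adding an exact form which is exponentially small in $\ell$, together with its derivatives. The holonomy is exactly $G_2$ if $\pi_1(J)$ is finite ([19], Chapter 11).

*Proof of Theorem 0.1.* Homeomorphisms of a closed simply connected four-manifold which agree on $H^2$ are isotopic ([24], with the correction in [9]). So, up to homeomorphism, we may glue by $r$ in place of $r'$.

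The fibrations of Theorem 3.1 then fit together to give
$$f:J\to B_+\cup B_-=S^3 .$$
At each of the $24$ points where the two graphs meet, two half models join into a model of type $(2,2)$ times a circle. Outside a regular neighbourhood of the graph the gluing is linear. Hence $f$ is a semistable $T^4$-fibration. Its local system $\Lambda_J$ is obtained by gluing $\Lambda_+\oplus\mathbf Z$ to $\Lambda_-\oplus\mathbf Z$ by
$$j\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}:\ \Lambda_0\oplus\mathbf Z^2\to\Lambda_0^*\oplus\mathbf Z^2 .$$

Now exchange $\Delta_\pm$ and $\nabla_\pm$. The new pairs are again opposite. By Proposition 2.4 they have the same balls and graphs, and local systems $\Lambda_\pm^*$. The pairing of §2 contains a sign in the height coordinate; we use the same sign in pairing the external circles. By (4.1), the inverse transpose of the gluing map above is then
$$j_-\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
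Since $j_-$ is again contraction with an area form, all of §4 applies to it. We obtain a twisted connected sum $\check J$ and a semistable fibration $\check f$ with local system $\Lambda_J^*$.

It remains to check the hypotheses of Theorem 1.2. By (2.1) and the Leray spectral sequence, applied to $V_\pm$ and $\check V_\pm$, neither $\Lambda_\pm^*$ nor $\Lambda_\pm$ has a non-zero section. Over $B_+$ we have $\bigwedge^2\Lambda_J^*\cong\Lambda_+\oplus\Lambda_+^*$, so this local system has no section either.

A section of $\Lambda_J^*$, or of $\bigwedge^3\Lambda_J^*\cong\Lambda_J$, must lie in the external summand over each half. The gluing takes the external circle of one half to the internal circle of the other, so the section vanishes. Thus both fundamental groups are finite, and both holonomy groups are $G_2$.

The fibres are non-zero in rational homology because, as we show next, they are homologous to calibrated submanifolds. Theorem 1.2 now gives the equality of $b_2+b_3$. $\bullet$

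*Proof of Theorem 0.2.* Give $S_+$ the rotated complex structure whose Kähler class is $\operatorname{Re}\varpi_+$. Its period plane is spanned by $\omega_+$ and $\operatorname{Im}\varpi_+$. Both lie in $H^\perp_{\mathbf R}$, so $e$ has type $(1,1)$.

We claim that $e$ is nef. Choose an isotropic $e'\in H$ with $e\cdot e'=1$. Then $\operatorname{Re}\varpi_+=e'+ae$, and we may assume that $R_+$ was taken large enough for $a>1$. Let
$$\xi=pe+qe'+v,\qquad v\in H^\perp,$$
be an integral $(1,1)$-class of square $-2$. The lattice $H^\perp$ has signature $(2,18)$ and $v$ is orthogonal to the period plane. So $v^2\le0$, and hence $pq\ge-1$. If $\xi\cdot e=q<0$, then $p\le1$, and
$$\xi\cdot\operatorname{Re}\varpi_+=p+aq<0 .$$
Thus $\xi$ is not effective, which proves the claim.

Since $e$ is primitive, nef and isotropic, it is the fibre class of an elliptic fibration on the rotated surface. Let $E$ be a smooth fibre. On the cylinder $S_+\times T^2\times\mathbf R$ the limiting $G_2$-form vanishes on $E\times T^2\times\{s\}$. These tori are therefore coassociative, and they are homologous to the fibres of $f$.

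Fix a compact set $K$ of regular values whose preimage contains almost all of the volume of $S_+$. On the part $|s|\le\ell-A$ of the neck, the torsion-free form differs from the cylindrical one by an exact form. This difference is as small as we please in any $C^k$ norm, once $A$ and then $\ell$ are large.

Coassociative deformations are unobstructed, also under exact perturbations of the $G_2$-form ([21]; [19], Chapter 12). So each torus over $K\times[-\ell+A,\ell-A]$ has a unique small coassociative perturbation whose normal field is orthogonal to the harmonic self-dual two-forms. The implicit function theorem applies uniformly, because $K$ is compact and the cylinder is translation invariant. The perturbed tori depend smoothly on the parameters, and the map which sweeps them out is uniformly $C^1$-close to the inclusion. Hence they fibre an open set.

The volume of the neck grows linearly in $\ell$, while that of its complement stays bounded. Taking $K$, $A$ and $\ell$ large, in that order, proves the theorem for $J$. The same proof applies to $\check J$. $\bullet$

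*Example 5.1.* Let $\Delta_0$ be the Newton polytope of the quartic surface. Its boundary has $34$ lattice points, of which $22$ lie on edges. Let $\Delta_+$ and $\Delta_-$ be the prisms over $\Delta_0$ and $\nabla_0$. Then $Z_+$ is the blow-up of $\mathbf P^3$ along the base curve of a pencil of quartics, which has genus $33$. Similarly $Z_-$ is the blow-up of the mirror toric threefold along a curve of genus $3$.

By the Lefschetz theorem of [8], $b_2(V)$ is the number of components of $Z\cap D$ minus four. Let $k$ be the dimension of the kernel of $H^2(V,\mathbf Q)\to H^2(S,\mathbf Q)$. Counting lattice points gives:

| | components of $Z\cap D$ | $b_2(V)$ | rank of image in $H^2(S)$ | $k$ |
|---|---|---|---|---|
| $V_+$ | $4+1$ | $1$ | $1$ | $0$ |
| $V_-$ | $34+1$ | $31$ | $19$ | $12$ |
| $\check V_+$ | $22+34$ | $52$ | $19$ | $33$ |
| $\check V_-$ | $4+4$ | $4$ | $1$ | $3$ |

In each gluing the two images are non-degenerate and, by the proof of Lemma 4.3, orthogonal. The Mayer–Vietoris calculation of [7] gives
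$$b_2=k_++k_-,\qquad b_2+b_3=b_3(Z_+)+b_3(Z_-)+2k_++2k_-+23 .$$
Thus $(b_2,b_3)(J)=(12,107)$ and $b_2(\check J)=36$. Theorem 1.2 then yields $h=70$ and $(b_2,b_3)(\check J)=(36,83)$.
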